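\documentclass[12pt,twoside]{article}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{Theorem}{\quad Theorem}[section]
\newtheorem{Corollary}[Theorem]{\quad Corollary}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\date{}

\begin{document}

\centerline{\Large\bf Sharply Bounding the Relativistic Rotation}
\smallskip
\centerline{\Large\bf of Any Number of Boosts}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}\bigskip

\textit{A product of Lorentz boosts is a boost combined with a spatial rotation, the Thomas--Wigner rotation. For two boosts this rotation is well understood. We determine exactly which rotations can be produced by $n$ boosts whose speeds do not exceed a given limit, for every $n$ and in every number of space dimensions. The answer is an explicit inequality involving all the angles of the rotation, and we obtain it both when the final velocity is free and when it is required to vanish. We also find the exact range of the largest angle when each speed is prescribed separately, which settles the problem with prescribed speeds and free final velocity in the 3+1 case. Two consequences are the least number of boosts and the least total rapidity needed to produce a given rotation. The proofs use Lorentz matrix algebra and elementary analysis, and they construct optimal boosts explicitly.}\bigskip

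\section{Introduction}

Boosts along a common line form a group, but boosts in different directions do not: their product contains a rotation of the spatial axes. With two boosts, this rotation takes place in the plane of the two velocities. With three or more, the velocities need not be coplanar and the successive rotations need not commute. In four or more space dimensions the final rotation can even turn several orthogonal planes through different angles. It is then far from obvious which rotations can occur.

Answering a request of Good \cite{Good}, Salas \cite{Salas} gave a short matrix proof that two boosts in 3+1 dimensions differ from a single boost by an orthogonal matrix. That proof identifies the form of the matrix but says nothing about its size. For two boosts the size is known. McKinstrie and Kozlov \cite{MK} have recently reviewed the formulae for the angle, and its maximum for given speeds is located in, e.g., \cite{OH}.

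For more boosts, the closest results known to us concern either a plane or a low-speed limit. For coplanar boosts the angle is a hyperbolic area \cite{Aravind}, and hyperbolic polygons of greatest area with given sides are described in \cite{Schlenker,Walter}. The corresponding problem for continuous acceleration in 2+1 dimensions is treated in \cite{BZ}. We claim no novelty for the planar cases of our results. In higher dimensions there is Brockett's formula \cite{Brockett} for the shortest Euclidean loop with a given matrix of projected areas (see also the appendix of \cite{RS}). In the present setting it describes only the limit of infinitely many boosts with infinitesimal total rapidity.

This note gives exact answers without these restrictions. Section 2 finds the range of the largest rotation angle for $n$ boosts with arbitrary prescribed speeds. Section 3 contains the main result, Theorem \ref{main}, which controls all the angles at once and determines the attainable rotations under a speed limit. To our knowledge it is new. Section 4 deduces the exact relativistic counterpart of Brockett's formula.

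Several ideas in Section 3 are borrowed. Uniformly rotating extremals are familiar in the continuous problem \cite{BR}, and their classification by distinct integer frequencies follows \cite{Brockett}. The discrete variational calculation is in the spirit of \cite{MV}, with a cost analogous to the energy of Ishimori's spin chain \cite{Ishimori}. Constraints are handled by the penalty method, as in \cite{McShane}.

\section{Proof of the bound for prescribed speeds}

We work in $d\ge2$ space dimensions with $c=1$. The metric is $G=\diag(1,-I)$, the unit time vector is $e_0$, and a matrix $\Lambda$ is Lorentz when $\Lambda^TG\Lambda=G$. For a vector $p\in\mathbb R^d$ and an orthogonal $d\times d$ matrix $Q$, write
\[
X(p)=\begin{pmatrix}0&p^T\\ p&0\end{pmatrix},\qquad
\widehat Q=\begin{pmatrix}1&0\\0&Q\end{pmatrix}.
\]
A boost of rapidity $a\ge0$ has speed $\tanh a$ and Lorentz factor $\gamma=\cosh a$. We label it by the vector $w$ of length $\tanh(a/2)$ that points along its velocity, so that
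\begin{equation}\label{half}
\frac1{1-|w|^2}=\cosh^2\frac a2=\frac{1+\gamma}2 .
\end{equation}
With $X=X(w)$, its matrix is
\begin{equation}\label{boost}
B(w)=\begin{pmatrix}\gamma&(1+\gamma)w^T\\(1+\gamma)w&I+(1+\gamma)ww^T\end{pmatrix}
=(I-X)^{-1}(I+X).
\end{equation}
Note that $\widehat QB(w)\widehat Q^{-1}=B(Qw)$ and $GB(w)G=B(-w)=B(w)^{-1}$.

A \emph{chain} is a list of boosts $B(w_1),\dots,B(w_n)$, with rapidities $a_1,\dots,a_n$. Its product $\Lambda$ sends $e_0$ to a future-pointing unit timelike vector, which equals $B(w)e_0$ for exactly one $w$. The Lorentz matrix $B(w)^{-1}\Lambda$ fixes $e_0$ and has determinant 1, so it is a spatial rotation; this is the observation used in \cite{Salas}. Thus
\begin{equation}\label{chain}
\Lambda=B(w_1)\cdots B(w_n)=B(w)\widehat R,\qquad R\in SO(d),
\end{equation}
where $w$ and $R$ depend smoothly on $\Lambda$. We call $B(w)$ the \emph{resultant} and $R$ the \emph{rotation} of the chain. For $n=2$ and $d=3$, $\widehat R$ is the matrix in equation (9) of \cite{Salas}.

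A rotation $R\ne I$ turns $k$ mutually orthogonal planes through angles
\[
\pi\ge\theta_1\ge\dots\ge\theta_k>0
\]
and fixes their orthogonal complement. We set $\theta_1(I)=0$. Replacing every $w_i$ by $Qw_i$ replaces $R$ by $QRQ^{-1}$, so whether $R$ is attainable with given speeds depends only on its angles.

\begin{Theorem}\label{speeds}
Let $n\ge2$ and $a_1,\dots,a_n>0$. Let $\rho$ be the unique number exceeding every $a_i/2$ for which the angles
\[
\delta_i=\arcsin\frac{\sinh(a_i/2)}{\sinh\rho}
\]
add up to $\pi/2$, and put
\begin{equation}\label{Theta}
\Theta=2\sum_{i=1}^n\arccos\frac{\cos\delta_i}{\cosh(a_i/2)}-\pi .
\end{equation}
As the directions of the boosts vary, $\theta_1(R)$ takes exactly the values in $[0,\min(\pi,\Theta)]$. In particular, for $d=3$ a rotation is attainable with these rapidities if and only if its angle is at most $\Theta$.
\end{Theorem}

The number $\rho$ exists and is unique because $\sum\delta_i$ exceeds $\pi/2$ at $\rho=\max a_i/2$ and then decreases strictly to zero.

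We need the standard law for two boosts (see \cite{MK}, or Section II of \cite{OH}). If they have rapidities $b$ and $a$ and their directions enclose an angle $\chi\in[0,\pi]$, then the rapidity $q$ of the resultant and the rotation angle $\omega\in[0,\pi)$ satisfy
\begin{equation}\label{two}
Z:=\cosh\frac b2\cosh\frac a2+e^{\ii\chi}\sinh\frac b2\sinh\frac a2
=e^{\ii\omega/2}\cosh\frac q2 .
\end{equation}
The rotation is in the plane of the two directions, and its sense depends only on their orientation as an ordered pair.

For $0\le\delta\le\pi/2$ define $\eta(\delta,a)=\arccos\big(\cos\delta/\cosh(a/2)\big)\in[0,\pi/2]$. The theorem rests on the inequality
\begin{equation}\label{key}
\frac\omega2+\eta(\Delta+\delta,q)\le\eta(\Delta,b)+\eta(\delta,a),
\end{equation}
valid for $\Delta,\delta\ge0$ with $\Delta+\delta\le\pi/2$.

To prove \eqref{key}, call its right-hand side $H$ and note that
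\begin{equation}\label{eta}
e^{\ii\eta(\delta,a)}\cosh\frac a2=\cos\delta+\ii\sqrt{\sinh^2\frac a2+\sin^2\delta}.
\end{equation}
By \eqref{two}, $\omega/2$ is the argument of $1+e^{\ii\chi}\tanh(b/2)\tanh(a/2)$. Hence $\sin(\omega/2)\le\tanh(a/2)\le\sin\eta(\delta,a)$, and so $H-\omega/2\in[0,\pi]$. Taking the real part of $e^{-\ii H}Z$, and using \eqref{eta} and the Cauchy--Schwarz inequality, we find
\begin{align*}
\cosh\frac q2\,\cos\Big(H-\frac\omega2\Big)
&=\cos\Delta\cos\delta+\sinh\frac b2\sinh\frac a2\cos(\chi-H)\\
&\qquad-\sqrt{\sinh^2\frac b2+\sin^2\Delta}\;\sqrt{\sinh^2\frac a2+\sin^2\delta}\\
&\le\cos(\Delta+\delta).
\end{align*}
Since cosine decreases on $[0,\pi]$, this gives \eqref{key}.

We also need a case of equality. Suppose that
\begin{equation}\label{eqcase}
\sinh\frac b2=\sinh\rho\sin\Delta,\qquad \sinh\frac a2=\sinh\rho\sin\delta,\qquad\chi=H .
\end{equation}
The square root in \eqref{eta} is then $\cosh\rho\sin\delta$, and likewise for $b$ and $\Delta$. Multiplying out gives
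\[
e^{-\ii H}Z=\cos(\Delta+\delta)-\ii\cosh\rho\,\sin(\Delta+\delta).
\]
The real part shows that \eqref{key} is an equality. The modulus shows that $\sinh(q/2)=\sinh\rho\sin(\Delta+\delta)$, so the resultant inherits the first condition in \eqref{eqcase}.

To prove the upper bound in the theorem, write the product of the first $m$ boosts as $B(v_m)\widehat R_m$, where $B(v_m)$ has rapidity $q_m$. Then
\[
B(v_m)\widehat R_mB(w_{m+1})=B(v_m)B(R_mw_{m+1})\widehat R_m ,
\]
so $R_{m+1}R_m^{-1}$ is the rotation of two boosts with rapidities $q_m$ and $a_{m+1}$. Call its angle $\omega_m$. Now $\theta_1(R)$ is the greatest angle between a unit vector and its image under $R$, so the triangle inequality on the sphere gives $\theta_1(R)\le\sum\omega_m$. Apply \eqref{key} with $\Delta=\delta_1+\dots+\delta_m$ and $\delta=\delta_{m+1}$, and add over $m=1,\dots,n-1$. The sum telescopes, and $\eta(\pi/2,q_n)=\pi/2$, so $\sum\omega_m\le\Theta$ as required.

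To prove that every stated value occurs, take all the boosts in one oriented plane. Choose each $w_{m+1}$ so that the oriented angle $\chi_m$ from $v_m$ to $R_mw_{m+1}$ is the corresponding value of $H$, which lies in $(0,\pi)$. By induction \eqref{eqcase} holds at every step. The rotations all have the same sense, so their angles add, and the total is $\Theta$. Now replace each $\chi_m$ by $t\chi_m$ with $0\le t\le1$. No $v_m$ vanishes, since $t\chi_m<\pi$, and the total $\sum\omega_m$ varies continuously from $0$ to $\Theta$. This proves Theorem \ref{speeds}.

For $n=2$, formula \eqref{Theta} reduces to the known maximum, given by $\sin(\Theta/2)=\tanh(a_1/2)\tanh(a_2/2)$.

\section{Proof of the bound on all rotation angles}

We now treat two problems together. In the \emph{free} problem the resultant in \eqref{chain} is unrestricted. In the \emph{closed} problem we require $w=0$, so that the product is a pure rotation. Put
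\[
m_j=2j-1,\ \ \varepsilon=-1\quad\text{(free)},\qquad\qquad
m_j=2j,\ \ \varepsilon=1\quad\text{(closed)}.
\]

\begin{Theorem}\label{main}
Let $R\in SO(d)$, $R\neq I$, have angles $\theta_1\ge\dots\ge\theta_k>0$. In either problem, $R$ is the rotation of a chain of $n$ boosts if and only if
\begin{equation}\label{adm}
m_k\pi+\theta_k<n\pi .
\end{equation}
Every such chain satisfies
\begin{equation}\label{bound}
\Big(\prod_{i=1}^n\cosh\frac{a_i}2\Big)^{1/n}\ \ge\ C_n(R):=
\prod_{j=1}^k\frac{\cos\dfrac{m_j\pi}{2n}}{\cos\dfrac{m_j\pi+\theta_j}{2n}},
\end{equation}
and equality is attained by a chain with equal speeds. Hence $R$ is attainable with $n$ boosts of Lorentz factor at most $\gamma$ if and only if \eqref{adm} holds and
\[
\gamma\ge2C_n(R)^2-1 .
\]
\end{Theorem}

For example, in 3+1 dimensions three boosts with Lorentz factors at most $\gamma$ can produce a half-turn exactly when $\gamma\ge5$. Four such boosts can multiply to a pure half-turn exactly when $\gamma\ge3+2\sqrt2$. Since $\theta_k=\pi$ means $R^2=I$, condition \eqref{adm} also gives the following count.

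\begin{Corollary}
Let $R\in SO(d)$ and let $R-I$ have rank $2k>0$. If $R^2\ne I$, the least number of boosts producing $R$ is $2k$ in the free problem and $2k+1$ in the closed problem. If $R^2=I$, each of these numbers increases by one.
\end{Corollary}

The proof of the theorem has four steps. We first replace an arbitrary chain by one whose boosts are successive images of a single boost under a fixed rotation. The product then becomes a matrix power, and we compute the eigenvalues involved. These give the inequality, and reversing the computation gives a chain attaining it.

\medskip\noindent\textit{Step 1: reduction to a uniformly rotating chain.}
Define the cost of a chain to be
\[
E=-\sum_{i=1}^n\log(1-|w_i|^2)=2\sum_{i=1}^n\log\cosh\frac{a_i}2 .
\]
We claim that any chain can be replaced by another, with the same $n$, the same rotation $R$ and no greater cost, such that for some $K\in SO(d)$
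\begin{equation}\label{uniform}
w_{i+1}=Kw_i\qquad(1\le i<n).
\end{equation}
In the closed problem the new chain is again closed. In the free problem it also satisfies
\begin{equation}\label{ends}
RK=KR,\qquad RK^nw_1=-w_1 .
\end{equation}

To prove this, let the given chain have rotation $R_0$ and cost $E_0$. For $\lambda>0$ put $f=\lambda\|R-R_0\|^2$ in the free problem and $f=\lambda\|\Lambda-\widehat R_0\|^2$ in the closed problem, using the Frobenius norm. In both cases $f\geq0$ is a smooth function of $\Lambda$. The sets $\{E\le\text{const}\}$ are compact, so $E+f$ attains a minimum over all chains of $n$ boosts, with no constraint imposed. The minimum is at most $E_0$. We show that a minimizer satisfies \eqref{uniform}, and also \eqref{ends} in the free problem.

The Lie algebra $\mathfrak g$ of the Lorentz group consists of the matrices $\xi$ with $G\xi^TG=-\xi$. These are the matrices $X(s)+Y(A)$, where $Y(A)=\diag(0,A)$ and $A^T=-A$. The form $\tr(M\xi)$ is nondegenerate on $\mathfrak g$, so at the minimizer there is an $M_1\in\mathfrak g$ such that
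\[
\frac{d}{dt}f(e^{t\xi}\Lambda)\Big|_{t=0}=-\tfrac12\tr(M_1\xi)\qquad(\xi\in\mathfrak g).
\]
Write $B_i=B(w_i)$ and $X_i=X(w_i)$, and define
\[
M_{i+1}=B_i^{-1}M_iB_i,\qquad N_i=(I+X_i)^{-1}M_i(I-X_i)^{-1}.
\]
Since $G(I\pm X_i)^TG=I\mp X_i$, we have $N_i\in\mathfrak g$, say $N_i=X(s_i)+Y(A_i)$. By \eqref{boost},
\begin{equation}\label{MN}
M_i=(I+X_i)N_i(I-X_i),\qquad M_{i+1}=(I-X_i)N_i(I+X_i).
\end{equation}

Now vary $w_i$ alone, with velocity $\dot w_i$. Differentiating $B_i=2(I-X_i)^{-1}-I$ gives $\dot B_iB_i^{-1}=2(I-X_i)^{-1}X(\dot w_i)(I+X_i)^{-1}$. Therefore
\begin{equation}\label{fdot}
\dot f=-\tfrac12\tr(M_i\dot B_iB_i^{-1})=-\tr\big(N_iX(\dot w_i)\big)=-2s_i^T\dot w_i .
\end{equation}
Since $\dot E=2w_i^T\dot w_i/(1-|w_i|^2)$, stationarity means that $s_i=w_i/(1-|w_i|^2)$.

When $s$ is a multiple of $w$, block multiplication gives
\begin{align}\label{block}
&\big(I\pm X(w)\big)\big(X(s)+Y(A)\big)\big(I\mp X(w)\big)\notag\\
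&\qquad\qquad=X\big((1-|w|^2)s\mp Aw\big)+Y(A).
\end{align}
Indeed, for $X=X(w)$ and $Y=Y(A)$ we have $X^3=|w|^2X$, $XYX=0$ and $XY-YX=-X(Aw)$. Thus \eqref{MN} becomes
\begin{equation}\label{Mi}
M_i=X(w_i-A_iw_i)+Y(A_i),\quad M_{i+1}=X(w_i+A_iw_i)+Y(A_i).
\end{equation}
Comparing consecutive values of $i$ shows that all the $A_i$ equal one matrix $A$, and that $(I-A)w_{i+1}=(I+A)w_i$. This is \eqref{uniform}, with $K=(I-A)^{-1}(I+A)\in SO(d)$.

In the free problem, $f$ is unchanged when $w$ is varied in $\Lambda=B(w)\widehat R$ with $R$ fixed. The calculation \eqref{fdot} then shows that $(I+X(w))^{-1}M_1(I-X(w))^{-1}$ has the form $Y(A_*)$. By \eqref{block},
\[
M_1=X(-A_*w)+Y(A_*),\qquad B(w)^{-1}M_1B(w)=X(A_*w)+Y(A_*).
\]
The last matrix equals $\widehat RM_{n+1}\widehat R^{-1}$. Comparison with \eqref{Mi} gives $A_*=A$, $RAR^{-1}=A$ and
\[
R(I+A)w_n=Aw=-(I-A)w_1 .
\]
Hence $R$ commutes with $K$ and $RKw_n=-w_1$, which is \eqref{ends}.

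Finally let $\lambda\to\infty$. The minimizers lie in the compact set $\{E\le E_0\}$ and the matrices $K$ lie in the compact group $SO(d)$, so both converge along a subsequence. Since $f\le E_0$, the limiting chain has rotation $R_0$, and it is closed in the closed problem. Equations \eqref{uniform} and \eqref{ends} pass to the limit, so the claim is proved.

\medskip\noindent\textit{Step 2: the eigenvalues.}
Take the chain supplied by Step 1. Its boosts have a common rapidity $a$, and $w_1\ne0$ because $R\ne I$. Let $V$ be the span of $w_1,Kw_1,K^2w_1,\dots$, and let $U=\mathbb Re_0\oplus V$. Every $B(w_i)$ preserves $U$ and fixes $V^\perp$ pointwise, so the same holds for $\Lambda$, $B(w)$ and $\widehat R$. From now on we restrict all matrices to $U$ or $V$. By \eqref{uniform},
\begin{equation}\label{power}
g^n=\Lambda\widehat K^n,\qquad\text{where }g=B(w_1)\widehat K .
\end{equation}

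The vectors $g^ie_0$, $i\ge0$, span $U$. Indeed, their span contains $e_0$ and $ge_0$, hence also $(0,w_1)$. It is therefore invariant under $B(w_1)^{-1}$, and so under $\widehat K=B(w_1)^{-1}g$.

In the closed problem $g^n$ fixes $e_0$ and commutes with $g$, so $g^n=I$. In the free problem \eqref{ends} gives $RK^n=-I$ on $V$, so $g^n=B(w)G=DGD^{-1}$, where $D$ is the boost with $D^2=B(w)$. In both cases, then,
\begin{equation}\label{RK}
R=\varepsilon K^{-n}\ \text{ on }V,\qquad g^n\text{ is similar to }\diag(1,\varepsilon I).
\end{equation}
In particular $g^{2n}=I$. Thus $g$ is diagonalizable, and its eigenvalues are simple because the iterates of one vector span $U$. Also $g$ fixes the future-pointing timelike vector
\begin{equation}\label{fixed}
u=(u_0,\mathbf u)=\sum_{i=0}^{2n-1}g^ie_0 .
\end{equation}
So 1 is an eigenvalue of $g$, and by \eqref{RK} every other eigenvalue $z$ satisfies $z^n=\varepsilon$.

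The orthogonal matrix $K$ likewise has simple eigenvalues on $V$. The equation $gu=u$ reads $(I+X_1)\widehat Ku=(I-X_1)u$, and its spatial part is $2u_0w_1=(I-K)\mathbf u$. Hence $(I-K)V=V$, and 1 is not an eigenvalue of $K$. It follows that $V$ is an orthogonal sum of $r$ planes, which $K$ turns through angles
\[
0<\phi_1<\dots<\phi_r<\pi,
\]
and of $\nu\in\{0,1\}$ lines on which $K=-1$. Let $c_j$ be the squared length of the component of $w_1$ in the $j$th plane. It is positive by the definition of $V$. Let $c_0\ge0$ be the squared length of the component on the line, with $c_0=0$ if $\nu=0$.

We now compute the characteristic polynomial of $g$. We have $\det(I-X_1)=1-|w_1|^2$ and
\[
(I-X_1)(zI-g)=\begin{pmatrix}z-1&-w_1^T(zI+K)\\-(z+1)w_1&zI-K\end{pmatrix}.
\]
The determinant of this matrix is
\[
\det(zI-K)\,\big[z-1-(z+1)\,w_1^T(zI+K)(zI-K)^{-1}w_1\big].
\]
Put $x=(z+1)^2/(4z)$ and $y_j=\cos^2(\phi_j/2)$. On the $j$th plane,
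\[
\det(zI-K)=4z(x-y_j),\qquad
(zI+K)(zI-K)^{-1}=\frac{(z^2-1)I+z(K-K^T)}{4z(x-y_j)},
\]
and the antisymmetric term contributes nothing to the quadratic form. Therefore
\begin{equation}\label{char}
\det(zI-g)=(z-1)(z+1)^\nu\,h(x)\prod_{j=1}^r4z(x-y_j),
\end{equation}
where
\begin{equation}\label{h}
h(x)=\frac{1}{1-|w_1|^2}\Big(1-c_0-\sum_{j=1}^r\frac{c_jx}{x-y_j}\Big)
=1-\sum_{j=1}^r\frac{b_j}{x-y_j}
\end{equation}
and $b_j=c_jy_j/(1-|w_1|^2)>0$.

On the real axis, $h$ increases from $-\infty$ to $+\infty$ between consecutive poles, and from $-\infty$ to 1 on $(y_1,\infty)$. Hence $h(x)=\prod_j(x-x_j)/(x-y_j)$ with
\[
x_1>y_1>x_2>y_2>\dots>x_r>y_r>0 .
\]
The polynomial \eqref{char} is thus $(z-1)(z+1)^\nu\prod_j[(z+1)^2-4zx_j]$. Its roots are simple and have modulus 1, which forces $x_j<1$. Write $x_j=\cos^2(\psi_j/2)$ with $0<\psi_j<\pi$. Then $e^{\pm\ii\psi_j}$ are eigenvalues of $g$, and
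\begin{equation}\label{inter}
0<\psi_1<\phi_1<\psi_2<\dots<\psi_r<\phi_r<\pi .
\end{equation}
Evaluating $h(0)$ in two ways and using \eqref{half}, we obtain
\begin{equation}\label{product}
\sqrt{1-c_0}\,\cosh\frac a2=\prod_{j=1}^r\frac{\cos(\psi_j/2)}{\cos(\phi_j/2)} .
\end{equation}

\medskip\noindent\textit{Step 3: the inequality.}
Since $e^{\ii n\psi_j}=\varepsilon$, the numbers $n\psi_j/\pi$ are strictly increasing positive integers, odd in the free problem and even in the closed problem. Hence
\[
\frac{\psi_j}2\ge\alpha_j:=\frac{m_j\pi}{2n}.
\]
If $\nu=1$, then $-1$ is an eigenvalue of $g$, so $(-1)^n=\varepsilon$ and $R=\varepsilon K^{-n}$ fixes the line. On the $j$th plane $R$ has eigenvalues $e^{\pm\ii n(\phi_j-\psi_j)}$, so it turns that plane through an angle $\theta_j'\in[0,\pi]$ with $\theta_j'\le n(\phi_j-\psi_j)$. The list $\theta_1',\dots,\theta_r'$ therefore consists of $\theta_1,\dots,\theta_k$ and $r-k$ zeros, in some order.

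Put $t_j=\theta_j'/(2n)$. Then $\alpha_j+t_j\le\phi_j/2<\pi/2$. On the region $\alpha,t\ge0$, $\alpha+t<\pi/2$, the function
\[
\frac{\cos\alpha}{\cos(\alpha+t)}=\frac1{\cos t-\tan\alpha\sin t}
\]
is nondecreasing in each variable. So \eqref{product} gives
\begin{equation}\label{unsorted}
\cosh\frac a2\ge\prod_{j=1}^r\frac{\cos\alpha_j}{\cos(\alpha_j+t_j)} .
\end{equation}

Suppose $t_i<t_j$ for some $i<j$. Exchanging them replaces $\alpha_i+t_i$ and $\alpha_j+t_j$ by two numbers that lie between these and have the same sum. Both stay below $\pi/2$, and the product in \eqref{unsorted} does not increase, because $-\log\cos$ is convex. After finitely many exchanges, $t_j=\theta_j/(2n)$ for $j\le k$ and $t_j=0$ for $j>k$. The inequality $\alpha_k+t_k<\pi/2$ is now \eqref{adm}, and \eqref{unsorted} gives $\cosh(a/2)\ge C_n(R)$. The original chain has cost at least $2n\log\cosh(a/2)$, so it satisfies \eqref{bound}, as required.

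\medskip\noindent\textit{Step 4: a chain attaining the bound.}
Let $R$ satisfy \eqref{adm}. Let $V$ be the sum of its $k$ rotation planes, oriented so that $R$ turns the $j$th through $+\theta_j$, and let $U=\mathbb Re_0\oplus V$. Set
\[
\psi_j=\frac{m_j\pi}n,\qquad\phi_j=\frac{m_j\pi+\theta_j}n,\qquad
x_j=\cos^2\frac{\psi_j}2,\qquad y_j=\cos^2\frac{\phi_j}2 .
\]
Then \eqref{inter} holds with $r=k$. Let $K$ turn the $j$th plane through $-\phi_j$ and fix $V^\perp$, so that $\varepsilon K^{-n}=R$ on $V$. Define
\[
b_j=-\frac{\prod_l(y_j-x_l)}{\prod_{l\ne j}(y_j-y_l)},\qquad
c_j=\frac{b_j/y_j}{1+\sum_lb_l/y_l}.
\]
In the formula for $b_j$ the numerator has $j$ negative factors and the denominator has $j-1$. Hence $b_j>0$, $c_j>0$ and $\sum c_j<1$. Choose $w_1\in V$ with a component of squared length $c_j$ in the $j$th plane, and put $w_i=K^{i-1}w_1$.

The identities \eqref{power}, \eqref{char} and \eqref{h} are purely algebraic and apply to this chain, with $\nu=c_0=0$. By construction $c_jy_j/(1-|w_1|^2)=b_j$, so partial fractions give $h(x)=\prod_j(x-x_j)/(x-y_j)$. At $x=0$ this says that $\cosh(a/2)=C_n(R)$. It also shows that $g$ has on $U$ the simple eigenvalues 1 and $e^{\pm\ii\psi_j}$.

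In the closed problem it follows that $g^n=I$ on $U$, and hence $\Lambda=\widehat K^{-n}=\widehat R$ there. In the free problem $g^{2n}=I$ on $U$, so $g$ fixes the timelike vector \eqref{fixed}. The $G$-orthogonal complement of $u$ in $U$ is invariant under $g$ and carries the remaining eigenvalues, so $g^n=-I$ on it. If $D$ is the boost taking $e_0$ to a multiple of $u$, then $g^n=DGD^{-1}=D^2G$. Hence $\Lambda=D^2G\widehat K^{-n}=D^2\widehat R$ on $U$, and $D^2$ is a boost. In both problems $\Lambda$ and $\widehat R$ fix $V^\perp$. The chain therefore has rotation $R$, and Theorem \ref{main} is proved.

\section{Proof of the bound for continuous acceleration}

Consider an observer who carries torque-free gyroscopes and has piecewise continuous proper acceleration $p(\tau)$, $0\le\tau\le T$, measured along the gyroscope axes. The observer's frame obeys
\begin{equation}\label{ode}
\Lambda'(\tau)=\Lambda(\tau)X(p(\tau)),\qquad\Lambda(0)=I .
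\end{equation}
Writing $\Lambda(T)=B(w)\widehat R$ defines the accumulated Thomas rotation $R$, and the motion is \emph{closed} if $w=0$. Its \emph{total rapidity} is $\ell=\int_0^T|p|\,d\tau$. For a chain we put $\ell=\sum a_i$.

\begin{Theorem}\label{cont}
Every chain or motion whose rotation has angles $\theta_1\ge\dots\ge\theta_k$ satisfies
\[
\ell^2\ge\sum_{j=1}^k\theta_j\big((4j-2)\pi+\theta_j\big).
\]
If it is closed, then
\[
\ell^2\ge\sum_{j=1}^k\theta_j\big(4j\pi+\theta_j\big).
\]
For every $R\in SO(d)$, each bound is attained by a motion of the corresponding kind.
\end{Theorem}

For $k=1$ the second bound has the form of the isoperimetric inequality in the hyperbolic plane. Omitting the terms $\theta_j^2$ leaves Brockett's expression $4\pi\sum j\theta_j$.

To prove the theorem, write both right-hand sides as
\[
F(R)=\sum_j\big[(m_j\pi+\theta_j)^2-(m_j\pi)^2\big].
\]
This is continuous in $R$, since zero angles contribute nothing, and the case $R=I$ is trivial. For $R\neq I$, the expansion $-\log\cos y=y^2/2+O(y^4)$ gives
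\begin{equation}\label{limit}
\lim_{n\to\infty}8n^2\log C_n(R)=F(R).
\end{equation}

Given a chain and $\sigma>0$, split its $i$th boost into $\lceil a_i/\sigma\rceil$ equal collinear boosts. The product is unchanged. The new chain has $N$ boosts of rapidity at most $\sigma$, where $N\sigma\to\ell$ as $\sigma\to0$. By \eqref{bound},
\[
(N\sigma)^2\ge8N^2\log\cosh(\sigma/2)\ge8N^2\log C_N(R),
\]
and \eqref{limit} gives $\ell^2\ge F(R)$.

For a motion, $\Lambda(T)$ is the limit of the ordered products of the boosts $\exp X(p(\tau_i)\Delta\tau_i)$ over finer and finer partitions, and their total rapidities tend to $\ell$. If the motion is closed, multiply each product on the left by the inverse of its resultant. This closes the chain and adds a rapidity that tends to zero. In either case the inequality passes to the limit.

Finally, to obtain equality, take the chains of Step 4 for large $n$. There $K=e^{\Phi/n}$, with $\Phi$ antisymmetric and independent of $n$. Also $B(w_1)=e^{X(p_n)/n}$, where $\cosh(|p_n|/2n)=C_n(R)$, so $|p_n|^2\to F(R)$ by \eqref{limit}. Along a subsequence $p_n\to p_*$. By \eqref{power} and the Lie product formula, the products of these chains tend to $e^{X(p_*)+Y(\Phi)}e^{-Y(\Phi)}$. This matrix therefore has rotation $R$, and it equals $\widehat R$ in the closed problem. It is the value at $\tau=1$ of
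\[
\Lambda(\tau)=e^{\tau(X(p_*)+Y(\Phi))}e^{-\tau Y(\Phi)},
\]
which solves \eqref{ode} with $p(\tau)=e^{\tau\Phi}p_*$. This motion has $\ell^2=|p_*|^2=F(R)$, so Theorem \ref{cont} is proved.

\begin{thebibliography}{99}

\bibitem{Aravind} P. K. Aravind, The Wigner angle as an anholonomy in rapidity space, \emph{Am. J. Phys.} \textbf{65} (1997), 634--636.

\bibitem{BZ} V. Berestovskii and I. Zubareva, Sub-Riemannian distance on the Lie group $SO_0(2,1)$, arXiv:1507.05554.

\bibitem{BR} U. Boscain and F. Rossi, Invariant Carnot--Carath\'eodory metrics on $S^3$, $SO(3)$, $SL(2)$ and lens spaces, arXiv:0709.3997.

\bibitem{Brockett} R. W. Brockett, Control theory and singular Riemannian geometry, in \emph{New Directions in Applied Mathematics}, Springer, 1982, 11--27.

\bibitem{Good} I. J. Good, Lorentz matrices: a review, \emph{Int. J. Theor. Phys.} \textbf{34} (1995), 779--799.

\bibitem{Ishimori} Y. Ishimori, An integrable classical spin chain, \emph{J. Phys. Soc. Japan} \textbf{51} (1982), 3417--3418.

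\bibitem{MK} C. J. McKinstrie and M. V. Kozlov, How to calculate the Wigner angle, arXiv:2607.21724.

\bibitem{McShane} E. J. McShane, The Lagrange multiplier rule, \emph{Amer. Math. Monthly} \textbf{80} (1973), 922--925.

\bibitem{MV} J. Moser and A. P. Veselov, Discrete versions of some classical integrable systems and factorization of matrix polynomials, \emph{Comm. Math. Phys.} \textbf{139} (1991), 217--243.

\bibitem{OH} M. Ondra and B. C. Hiesmayr, Single particle entanglement in the mid- and ultra-relativistic regime, arXiv:2103.07744.

\bibitem{RS} L. Rizzi and U. Serres, On the cut locus of free, step two Carnot groups, arXiv:1610.01596.

\bibitem{Salas} C. P. H. Salas, Proving the relativistic rotation paradox, arXiv preprint, July 2020.

\bibitem{Schlenker} J.-M. Schlenker, Small deformations of polygons and polyhedra, \emph{Trans. Amer. Math. Soc.} \textbf{359} (2007), 2155--2189.

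\bibitem{Walter} R. Walter, Polygons in hyperbolic geometry 2: Maximality of area, arXiv:1008.3821.

\end{thebibliography}

\end{document}
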